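\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\f}{\mathbf f}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
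\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Tautological bases of quiver moduli with non-trivial stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Franzen and Mozgovoy found a tautological basis of the Chow ring of a non-commutative Hilbert scheme. This is the quiver moduli space whose stability parameter is positive at a single vertex, of dimension one. We construct tautological $\bZ$-bases for other stability parameters, without assuming that the quiver is symmetric. The construction applies to all quivers if the positive vertices have total dimension two. It applies to all generic stability parameters if the dimension vector has entries at most two, or if the vertices of dimension greater than one span paths and cycles. The basis elements are obtained from shuffle products and Chern classes by a recursion without subtractions.
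\end{abstract}

\maketitle

\section{Introduction}
Let $Q$ be a finite quiver with vertex set $I$. With integer coefficients, its cohomological Hall algebra (CoHA) \cite{KS} is the direct sum of the rings
$$\cH_\bd=\bZ[x_{i,k}: i\in I,\ 1\le k\le \bd_i]^{\Sigma_\bd},\qquad \Sigma_\bd=\prod_{i\in I}\Sigma_{\bd_i},$$
equipped with a shuffle product. Framed moduli spaces give rise to modules over this algebra and over its semistable versions \cite{So,F2}. For the trivial stability, these spaces are the non-commutative Hilbert schemes. Using the cell decompositions of \cite{R2,ER}, Franzen and Mozgovoy \cite{FM} proved that the Chow ring of a non-commutative Hilbert scheme has a $\bZ$-basis of monomials in the Chern classes of the tautological bundles $\cU_i$. The monomials correspond to subtrees of the tree of paths.
\medskip

It is natural to ask for a tautological basis when the stability is arbitrary. Let $\theta\in\bR^I$ be \emph{generic} for $\bd$, meaning that $\theta(\bd)=0$ and $\theta(\be)\ne0$ for $0<\be<\bd$. Let $\cN^\theta(Q,\bd)$ be the moduli space of representations all of whose proper non-zero subrepresentations have negative weight. The smooth models of \cite{ER}, which define the CoHA modules, are all of this form. Non-commutative Hilbert schemes correspond to the case
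$$\sum_{\theta_i>0}\bd_i=1.$$
For other $\theta$ there are descriptions of the Chow ring by generators and relations \cite{KW,F1,F2} and an alternating formula for the Betti numbers \cite{R1}, but they do not single out a basis. The theorem of \cite{FM} does not extend literally: a smooth model need not have any $\bZ$-basis of monomials in the $c_k(\cU_i)$ (Example~\ref{ex:no}). We therefore allow shuffle products as well.
\medskip

A \emph{tree over} $(Q,\bd)$ consists of a quiver $\Ga$ whose underlying graph is a tree, a dimension vector on $\Ga$ with positive entries, and a morphism $\Ga\to Q$ that sends this vector to $\bd$. We require that distinct arrows with a common source, or with a common target, have distinct images. There are finitely many such trees up to isomorphism. A tree is \emph{stable} if it has a stable representation for the pull-back of $\theta$. It is \emph{narrow} if no vertex of dimension $\ge3$ has three neighbours of dimension $\ge2$.

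In \S\ref{sec:trees} we attach to every tree $\Ga$ a symmetrization operator $\iota_\Ga$ with values in $\cH_\bd$. In \S\ref{sec:narrow} we attach to every narrow tree a finite family of polynomials $\cB(\Ga)$. Both are given by explicit formulas, and the indices are selected by comparing weights. We prove the following.

\begin{theorem}\label{main}
Let $Q$ be any quiver, let $\theta$ be generic for $\bd$, and let $\cN=\cN^\theta(Q,\bd)$. Then the tautological classes
\begin{equation}\label{eq:main}
\iota_\Ga(g),\qquad \Ga\text{ a narrow tree over }(Q,\bd),\quad g\in\cB(\Ga),
\end{equation}
are part of a $\bZ$-basis of $A^*(\cN)\simeq H^*(\cN,\bZ)$. They form a basis if and only if every stable tree over $(Q,\bd)$ is narrow.
\end{theorem}

\begin{corollary}\label{cor}
Let $Q'\subset Q$ be the full subquiver on the vertices with $\bd_i\ge2$. The classes \eqref{eq:main} form a $\bZ$-basis in each of the following cases.
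\begin{enumerate}
\item $\sum_{\theta_i>0}\bd_i\le2$.
\item Every vertex with $\bd_i\ge3$ has valency at most two in $Q'$, a loop being counted twice.
\item $\sum_{i\in Q'}\bd_i\le 8$.
\end{enumerate}
\end{corollary}

Case (1) puts no restriction on the quiver or on the dimensions at the other vertices. It contains all non-commutative Hilbert schemes, and all framed moduli spaces with a two-dimensional framing space or with two framing vertices, for arbitrary generic negative weights on $Q$. Case (2) puts no restriction on $\theta$. It contains all $\bd$ with entries $\le2$. It also contains all dimension vectors for quivers of type $A$ and $\tilde A$, including the Jordan and Kronecker quivers, with any number of one-dimensional vertices attached in any way. Generic torus quotients of partial flag varieties are examples.

For a non-commutative Hilbert scheme our basis is indexed by the same subtrees as the basis of \cite{FM}. Unlike that basis it depends on choices, and its elements are classes of cell closures (Example~\ref{ex:hilb}). The statement one would like to have is a basis for all triples $(Q,\bd,\theta)$. We do not obtain it. Theorem~\ref{th:trees} reduces it to trees, and the trees that are not narrow remain open in general.
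\medskip

The passage to trees is the torus localization of Weist \cite{W}, whose attracting sets were studied in \cite{KiW,BF}. We give a direct proof of the version we need, by the destabilizing modifications of Simpson \cite{Si}. A tree has no torus left to localize at, and our main new step is Theorem~\ref{th:insert}, which merges a weighted line with a weighted flag. It is a wall-crossing in the sense of \cite{Th}, arranged so that the stable locus only shrinks. For lines in a plane it is an algebraic counterpart of the bending flow on polygon spaces \cite{KM}. The cohomology rings of polygon spaces and of torus quotients of flag varieties were computed in \cite{HK,Go}.

\section{Moduli spaces and tautological classes}

\subsection{Stable representations}
We work over $\bC$ and write $\theta(N)$ for the value of $\theta$ on the dimension vector of $N$. A non-zero representation of weight zero is \emph{stable} (\emph{semistable}) if all its proper non-zero subrepresentations have weight $<0$ (weight $\le0$). Semistable representations form an abelian category, closed under extensions, whose simple objects are the stable ones.

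Let $\theta$ be generic for $\bd$. Then $\bd$ is indivisible, and stability depends only on the signs of the numbers $\theta(\be)$, $0<\be<\bd$. By \cite{K} there is a smooth fine moduli space $\cN=\cN^\theta(Q,\bd)$. Its universal representation $(\cU_i)_{i\in I}$ is unique up to a twist by a line bundle.

To obtain a smooth model, start with any $\Theta$ such that $\Theta(\bd)=0$. Add a vertex $\infty$ of dimension one and $\f_i$ arrows $\infty\to i$, and put $\theta_i=\Theta_i-\varepsilon$, $\theta_\infty=\varepsilon|\bd|$ for a small $\varepsilon>0$. This weight is generic. For $\Theta=0$ we get the non-commutative Hilbert scheme.

\subsection{Tautological classes}
A polynomial $g\in\cH_\bd$ defines a class in $A^*(\cN)$, obtained by evaluating it at the Chern roots of the $\cU_i$. We call $g$ \emph{invariant} if it does not change when the same constant is added to all variables. The class of an invariant polynomial does not depend on the twist of the universal representation.

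Let $a_{ij}$ be the number of arrows $i\to j$. The shuffle product of $g\in\cH_\be$ and $g'\in\cH_{\be'}$ is
\begin{equation}\label{eq:shuffle}
g*g'=\sum_{\sigma\in\Sigma_{\be+\be'}/(\Sigma_\be\times\Sigma_{\be'})}
\sigma\Bigl(g(x)\,g'(y)\prod_{i,j\in I}\prod_{r,s}(y_{j,s}-x_{i,r})^{a_{ij}-\delta_{ij}}\Bigr).
\end{equation}
By \cite[\S2]{KS}, it is the push-forward of $g(N)g'(M/N)$ from the smooth stack of pairs $N\subset M$ to the stack of all representations $M$. This holds over $\bZ$, as $\cH_{\be+\be'}$ has no torsion.

We will also substitute, for the variables at a vertex, the Chern roots of a sum or a quotient of tautological bundles, or pass to the duals of all bundles. The result is again a polynomial in the Chern classes of the tautological bundles, by the Whitney formula. These substitutions and the product \eqref{eq:shuffle} preserve invariance.

\subsection{Bases and stratifications}
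A family of homogeneous Chow classes on a smooth variety $X$ will be called a \emph{basis of} $X$ if it generates the group $A^*(X)$ and its cycle classes form a $\bZ$-basis of $H^*(X,\bZ)$. In this case it is a $\bZ$-basis of $A^*(X)$ and the cycle map is an isomorphism. A \emph{tautological basis} of $\cN$ is a family of homogeneous invariant polynomials whose classes form a basis.

By an \emph{affine bundle} we mean a composition of torsors under vector bundles. The pull-back of a basis to an affine bundle is a basis.

\begin{lemma}\label{lm:prod}
If $B,B'$ are bases of moduli spaces $\cN,\cN'$ as above, then the products of their elements form a basis of $\cN\times\cN'$.
\end{lemma}
\begin{proof}
For cohomology this is the K\"unneth formula. The Chow ring of the stack of pairs of stable representations is a quotient of $\cH_\bd\otimes\cH_{\bd'}$. The universal representations give a section of the map from this stack to $\cN\times\cN'$. Hence $A^*(\cN)\otimes A^*(\cN')\to A^*(\cN\times\cN')$ is surjective.
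\end{proof}

\begin{lemma}\label{lm:strata}
Let $X=U_0\supset U_1\supset\dots\supset U_n=\varnothing$ be open subsets of a smooth variety. For $0\le s<n$, let $Y_s$ be a smooth variety with a basis $B_s$, and let $\pi_s:Y_s\to U_s$ be a proper injective morphism with image $U_s\setminus U_{s+1}$. For every $g\in B_s$, choose a homogeneous class on $X$ that restricts to $\pi_{s*}g$ on $U_s$. Then the chosen classes form a basis of $X$.
\end{lemma}
\begin{proof}
The map $\pi_s$ is a homeomorphism onto its image, and it maps every subvariety birationally onto its image. Therefore
$$A_*(Y_s)\to A_*(U_s)\to A_*(U_{s+1})\to0$$
is exact, and there is a corresponding long exact sequence in Borel--Moore homology. By descending induction on $s$, odd homology vanishes, so this sequence breaks into short exact sequences. The same induction shows that the classes attached to $B_s,\dots,B_{n-1}$ restrict to a basis of $U_s$.
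\end{proof}

\section{Reduction to trees}\label{sec:trees}

\subsection{Filtrations}
Fix a positive integer $c_a$ for every arrow $a$ of $Q$. Let $\tilde Q$ be the quiver with vertices $I\times\bZ$ and with arrows $(i,n)\to(j,n+c_a)$, for $a:i\to j$ and $n\in\bZ$. We pull $\theta$ back to $\tilde Q$. It is generic for every dimension vector $\delta$ of $\tilde Q$ lying over $\bd$.

A \emph{filtration} $E$ of a representation $M$ of dimension $\bd$ is an increasing sequence of $I$-graded subspaces $E_n\subset M$, with $E_n=0$ for $n\ll0$ and $E_n=M$ for $n\gg0$, such that $aE_n\subset E_{n+c_a}$ for all arrows $a$. Then $\gr^EM$ is a representation of $\tilde Q$. Its dimension vector is called the \emph{type} of $E$. The number
$$\mu(E)=\sum_n n\,\theta(E_n/E_{n-1})=-\sum_n\theta(E_n)$$
depends only on the type, and it does not change if the indices are shifted.

\begin{lemma}\label{lm:filt}
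A representation $M$ is stable if and only if it has a filtration $E$ with stable $\gr^EM$. In this case every filtration $E'$ satisfies $\mu(E')\ge\mu(E)$, with equality only if $E'$ is a shift of $E$.
\end{lemma}
\begin{proof}
A subrepresentation $N\subset M$ has the same weight as $\gr^EN\subset\gr^EM$. So $M$ is stable if $\gr^EM$ is.

Assume that $M$ is stable and let $C$ be an upper bound for the $c_a$. If $E_n=E_{n+C}$, then $E_n$ is a subrepresentation and $\theta(E_n)\le0$. The equality $E_n=E_{n+C}$ fails for at most $C|\bd|$ values of $n$. Hence $\mu$ is bounded below. Start with the filtration having a single jump. If $\gr^EM$ is not stable, it has a subrepresentation $K$ with $\theta(K)>0$, by genericity. Replace every $E_n$ by the preimage of $K_{n+1}$ in $E_{n+1}$. This gives a filtration and decreases $\mu$ by $\theta(K)$. Since $\theta(K)$ takes finitely many values, the process stops.

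Now let $\gr^EM$ be stable. For $s\in\bZ$, the images of the spaces $E_n\cap E'_{n+s}$ form a subrepresentation $K^s\subset\gr^EM$. Splitting $E$ and $E'$ simultaneously, we get
$$\mu(E')-\mu(E)=\sum_s s\,\theta(K^s/K^{s-1})=-\sum_s\theta(K^s)\ge0.$$
Equality means that every $K^s$ is $0$ or $\gr^EM$, and then $E'$ is a shift of $E$.
\end{proof}

\subsection{Symmetrization operators}
Let $\delta$ be a dimension vector of $\tilde Q$ over $\bd$. Distribute the variables at the vertex $i$ among the vertices $(i,n)$, and put $\langle u\,|\,v\rangle=\prod_{r,s}(x_{v,s}-x_{u,r})$ for vertices $u,v$ of $\tilde Q$. Define $\iota_\delta:\cH_\delta\to\cH_\bd$ by
\begin{equation}\label{eq:iota}
\iota_\delta(g)=\sum_{\sigma\in\Sigma_\bd/\Sigma_\delta}
\sigma\left(g\cdot
\frac{\prod_{a:i\to j}\prod_{m>n+c_a}\langle i,n\,|\,j,m\rangle}
{\prod_{i\in I}\prod_{m>n}\langle i,n\,|\,i,m\rangle}\right).
\end{equation}
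This operator preserves invariance.

\begin{proposition}\label{pr:cover}
Let $\delta$ run over the dimension vectors over $\bd$ with connected support, up to shift. If $B_\delta$ is a tautological basis of $\cN^\theta(\tilde Q,\delta)$ for every $\delta$, then $\bigsqcup_\delta\iota_\delta(B_\delta)$ is a tautological basis of $\cN=\cN^\theta(Q,\bd)$.
\end{proposition}
\begin{proof}
There are finitely many such $\delta$, and a stable representation has connected support. Let $Y_\delta$ be the variety of stable representations with a filtration of type $\delta$. It is the zero locus of a transversal section on a flag bundle over $\cN$. So it is smooth, and the map $\pi_\delta:Y_\delta\to\cN$ is proper. The numerator in \eqref{eq:iota} is the class of this zero locus, and the denominator is the Euler class of the relative tangent bundle of the flag bundle. Therefore $\iota_\delta(g)=\pi_{\delta*}\,g(\gr^E\cU)$.

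Let $Y^\circ_\delta\subset Y_\delta$ be the open subset where $\gr^EM$ is stable. By Lemma~\ref{lm:filt}, the maps $\pi_\delta$ are injective on the $Y_\delta^\circ$, and the images of these sets partition $\cN$. By the same lemma, $\pi_\delta(Y_\delta\setminus Y_\delta^\circ)$ lies in the parts with smaller $\mu$. Order the types by increasing $\mu$. Then every initial union of parts is closed, and $Y_\delta^\circ$ is proper over the complement of the preceding parts.

Fix the flags, and let $P$ be their stabilizer modulo scalars. Then $Y_\delta^\circ=X/P$, where $X$ is the space of filtered representations with stable associated graded. The space $X$ is a vector bundle over the space of stable representations of $(\tilde Q,\delta)$, equivariantly for the Levi subgroup of $P$. Equivariant Chow groups and cohomology do not change on passing to the Levi subgroup \cite{EG}. Hence a basis of $\cN^\theta(\tilde Q,\delta)$ pulls back to a basis of $Y_\delta^\circ$, and we apply Lemma~\ref{lm:strata}.
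\end{proof}

\subsection{Trees over a quiver}
We iterate Proposition~\ref{pr:cover}, always replacing a quiver by the support of the dimension vector and discarding disconnected supports. We stop if the quiver is a tree. Otherwise we choose the $c_a$ so that their signed sum along every unoriented cycle is non-zero. Distinct powers of $2$ will do.

If the support of $\delta$ has only one vertex over each vertex of $Q$, then it has no cycles, so it is a tree. Otherwise it has more vertices than $Q$. As there are never more than $|\bd|$ vertices, the iteration ends with a list of trees over $(Q,\bd)$. Every tree over $(Q,\bd)$ occurs in this list exactly once. Indeed, a map from a tree to $Q$ lifts to $\tilde Q$ uniquely up to shift, and a locally injective map between trees is injective. Let $\iota_\Ga$ be the composition of the operators \eqref{eq:iota} along the branch of the iteration that ends with $\Ga$, and let $\cN(\Ga)$ be the moduli space of $\Ga$.

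\begin{theorem}\label{th:trees}
The space $\cN^\theta(Q,\bd)$ has a basis. Assume that tautological bases $B_\Ga$ of $\cN(\Ga)$ are given for the trees $\Ga$ in some set $T$. Then $\bigsqcup_{\Ga\in T}\iota_\Ga(B_\Ga)$ is part of a basis of $\cN^\theta(Q,\bd)$. It is a basis if and only if $T$ contains all stable trees.
\end{theorem}
\begin{proof}
For a fine moduli space of an acyclic quiver, the Chow group is free of finite rank and the cycle map to integral cohomology is an isomorphism \cite{KW}. So every $\cN(\Ga)$ has a basis, which is non-empty exactly when $\Ga$ is stable. Choose one for every $\Ga\notin T$. The proof of Proposition~\ref{pr:cover} applies to these classes too, if we extend them from $Y_\delta^\circ$ to $Y_\delta$ arbitrarily. The claim follows by induction.
\end{proof}

\section{Inserting a line into a flag}

\subsection{Flagged representations}\label{sec:flagged}
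A \emph{datum} on a quiver $\Ga$ assigns to every vertex $v$ real \emph{weights} $\la_{v,1}>\dots>\la_{v,r}$ and positive \emph{multiplicities} $\mm_{v,1},\dots,\mm_{v,r}$, where $r$ depends on $v$. We require that the group of integer relations between all the weights is generated by
\begin{equation}\label{eq:general}
\sum_{v,k}\mm_{v,k}\la_{v,k}=0.
\end{equation}
If a construction produces zero multiplicities, we discard the corresponding weights, and the vertices having no weights left. A quiver with a generic $\theta$ becomes a datum after a small perturbation of $\theta$, which does not change its moduli space.

A \emph{flagged representation} is a representation $M$ with flags $0=F_{v,0}\subset\dots\subset F_{v,r}=M_v$ whose quotients have dimensions $\mm_{v,k}$. A subrepresentation $N$ has induced flags. The vector $\be$ of the dimensions of their quotients is the \emph{type} of $N$, and we put $\theta(N)=\theta(\be)=\sum\be_{v,k}\la_{v,k}$. Stability is defined as before.

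Flagged representations are representations of the \emph{leg quiver}, obtained by attaching to every $v$ a chain $(v,1)\to\dots\to(v,r)=v$. We give the vertex $(v,k)$ the weight $\la_{v,k}-\la_{v,k+1}>0$ for $k<r$, and the vertex $v$ the weight $\la_{v,r}$. This weight is generic. The maps along a leg are injective in a stable representation, since their kernels have positive weight. Among the subrepresentations with given spaces $N_v$, the one with the induced flags is the only one of largest weight. So the two notions of stability agree. We define the moduli space and the tautological classes of a datum to be those of its leg quiver, and write $\cF_{v,k}$ for the tautological flags.

Reversing all arrows and negating all weights gives the \emph{dual} datum. The duality $M\mapsto M^*$ identifies the two moduli spaces, because $N$ and its annihilator have the same weight. Tautological bases are transported by the substitution $\cF_{v,k}\mapsto(\cU_v/\cF_{v,r-k})^*$.

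\subsection{The insertion formula}
Consider a datum with a vertex $\ell$ of dimension one, whose only incident arrow is $\ell\to w$. Let $\Ga_0$ be the quiver without $\ell$. In this section $\mm$ and $\theta$ refer to $\Ga_0$, so that $\ell$ has weight $b=-\theta(\mm)$. The weights on $\Ga_0$ are linearly independent over $\bQ$. We write $\la_1>\dots>\la_r$ and $F_1\subset\dots\subset F_r$ for the weights and the flag at $w$.

If $b<0$, then there are no stable representations. Assume that $b>0$. Then the arrow $\ell\to w$ is injective in a stable representation. The moduli space parametrizes flagged representations $(M,F)$ of $\Ga_0$ with a line $L\subset M_w$, such that
$$\theta_0(N):=\theta(N)+b\dim(L\cap N_w)<0\qquad\text{for all }0\ne N\subsetneq M.$$
Let $\cL$ be the tautological line. For $c\in\bR\cup\{-\infty\}$, let $k(c)$ be the number of weights $\la_i>c$, and let $\cN(\mm,c)$ be the locus where $L\subset F_{k(c)}$. It is empty if $k(c)=0$. Otherwise it is the moduli space of the leg quiver with $\ell$ attached to the vertex $(w,k(c))$. The whole moduli space is $\cN(\mm,-\infty)$.

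For a vector $0\le\be\le\mm$, put $t_\be=-\theta(\be)$. These numbers are pairwise distinct. Assume that $\be_{w,i}\ge1$ and $t_\be>0$. We define a datum $\be^{[i]}$ on $\Ga_0$ as follows:
\begin{center}
\emph{decrease $\be_{w,i}$ by one and add the weight $\la_i+t_\be$ at $w$, with multiplicity one.}
\end{center}
By linear independence, the new weight differs from $\la_1,\dots,\la_r$, and the relations between the weights of $\be^{[i]}$ are generated by \eqref{eq:general}. In the same way, $\mm-\be$ together with a line of weight $b-t_\be$ is a datum. Put
$$\cW_i=\{\be: 0\le\be\le\mm,\ \be_{w,i}\ge1,\ 0<t_\be<b\}.$$

Given $i$ and $t=t_\be$, put $j=k(\la_i+t)<i$ and define spaces $G_1,\dots,G_{r+1}$ by
\begin{equation}\label{eq:G}
G_p=\begin{cases}
F_p,&p\le j,\\
F_{p-1}\oplus L,&j<p\le i,\\
F_{p-1},&p>i.
\end{cases}
\end{equation}
If $L\subset F_i$ and $L\not\subset F_{i-1}$, then they form a flag in $M_w$, possibly with $G_i=G_{i+1}$. We give it the weights
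$$\la_1>\dots>\la_j>\la_i+t>\la_{j+1}>\dots>\la_r,$$
and we leave the flags at the other vertices unchanged. By \eqref{eq:G}, a polynomial on the leg quiver of $G$ gives a polynomial in the Chern classes of $\cL$ and of the $\cF_{v,k}$.

For $\be=\mm$, the flags $G$ have the weights and multiplicities of $\mm^{[i]}$, so this applies to polynomials for $\mm^{[i]}$. For $\be\in\cW_i$, let $g$ be a polynomial for $\be^{[i]}$ and $g'$ a polynomial for $\cN(\mm-\be,\la_i+t_\be)$. We regard both as polynomials on the leg quiver of $G$, repeating a step of a flag wherever a multiplicity is zero. We then form $g*g'$ by \eqref{eq:shuffle}, treating the variable $c_1(\cL)$ of $g'$ as a scalar, and substitute \eqref{eq:G}.

\begin{theorem}\label{th:insert}
Let $k=k(c)$ and $\epsilon_i=c_{\mathrm{top}}(\cL^*\otimes\cF_k/\cF_i)$. If the families on the right of
\begin{equation}\label{eq:insert}
\cB(\mm,c)=\bigsqcup_{i=1}^{k}\ \epsilon_i\cdot
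\Bigl(\cB(\mm^{[i]})\ \sqcup\bigsqcup_{\be\in\cW_i}
\cB(\be^{[i]})*\cB(\mm-\be,\la_i+t_\be)\Bigr)
\end{equation}
are tautological bases of the corresponding moduli spaces, then $\cB(\mm,c)$ is a tautological basis of $\cN(\mm,c)$.
\end{theorem}

The proof occupies the rest of this section. We fix $i$ and let $Z_i$ be the locus in the moduli space where $L\subset F_i$ and $L\not\subset F_{i-1}$.

\subsection{Moving the weight of the line}
We move the weight $b$ gradually from the line to the flag. Let $(M,F,L)$ satisfy $L\subset F_i$ and $L\not\subset F_{i-1}$. For $N\subset M$ with $L\not\subset N_w$, let $p\ge1$ be minimal such that $L\subset N_w+F_p$, and put $h(N)=\la_p-\la_i\ge0$. If $L\subset N_w$, put $h(N)=0$. The function
\begin{equation}\label{eq:thetat}
\theta_t(N)=\theta_0(N)+\min\{t,h(N)\},\qquad 0\le t\le b,
\end{equation}
is continuous and non-decreasing in $t$.

\begin{lemma}\label{lm:raise}
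Let $0<t\le b$ be such that $\la_i+t$ is none of the $\la_p$, and define $G$ by \eqref{eq:G}.
\begin{enumerate}
\item $\theta_t(N)$ is the weight of $N$ with respect to the flags $G$ and the line $L$ of weight $b-t$.
\item The pairs $(F,L)$ with a given $G$ correspond to independent choices of a complement $L$ to $G_j$ in $G_{j+1}$ and of a complement $H$ to $G_{j+1}/G_j$ in $G_i/G_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F_{\ge s}$ and $G_{\ge s}$ be the members of the two flags corresponding to the weights $\ge s$. We have $G_{\ge s}=F_{\ge s}\oplus L$ for $\la_i<s\le\la_i+t$, and $G_{\ge s}=F_{\ge s}$ otherwise. So passing from $F$ to $G$ increases the weight of $N$ by
$$\int_{\la_i}^{\la_i+t}\bigl(\dim(N_w\cap G_{\ge s})-\dim(N_w\cap F_{\ge s})\bigr)\,ds.$$
The integrand is $1$ if $L\subset N_w+F_{\ge s}$, and $0$ otherwise. If $L\not\subset N_w$, the integral is $\min\{t,h(N)\}$. If $L\subset N_w$, it equals $t$, which is the weight taken from the line. This proves~(1). In (2) we put $H=F_{i-1}/G_j$. The flag is recovered by $F_p=F_{i-1}\cap G_{p+1}$ for $j\le p<i$.
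\end{proof}

By (2), the map $(M,F,L)\mapsto(M,G)$ from $Z_i$ to the stack of representations of the leg quiver of $G$ is smooth. For $t=b$ the line has weight zero, and we obtain the following.

\begin{corollary}\label{cor:open}
The $\theta_b$-stable points of $Z_i$ form an affine bundle over $\cN(\mm^{[i]})$.
\end{corollary}

Here we use that $\theta_b$-stability implies $\theta_0$-stability, by \eqref{eq:thetat}.

\subsection{Walls}
For a point $z\in Z_i$ that is not $\theta_b$-stable, let $\tau(z)>0$ be the least $t$ for which it is not $\theta_t$-stable.

For $t<b$ as in Lemma~\ref{lm:raise}, let $\hat\Ga$ be the leg quiver of $G$, with the vertex $\ell$ attached to $G_{j+1}$ and given the weight $b-t$. A triple $(M,G,L)$ is a representation $\hat M$ of $\hat\Ga$. A subrepresentation of $\hat M$ with underlying $N\subset M$ has weight at most $\theta_t(N)$. Equality holds exactly when it carries the induced flags and has the space $L\cap N_w$ at $\ell$.

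\begin{lemma}\label{lm:unique}
Let $t=\tau(z)$. Then $t=t_\be$ for a unique $\be\in\cW_i$, and there is a unique $0\ne N\subsetneq M$ with $\theta_t(N)=0$. It satisfies $L\not\subset N_w$ and $L\subset N_w+F_j$. Its type is $\be$ with respect to $F$, and $\be^{[i]}$ with respect to $G$.
\end{lemma}
\begin{proof}
By continuity, $z$ is $\theta_t$-semistable and some $N$ as in the statement exists. Let $\be$ be its type. As $\theta_s(N)<0$ for $s<t$, formula \eqref{eq:thetat} gives $h(N)\ge t$. Hence $L\not\subset N_w$ and $t=-\theta(\be)$. Since $h(N)>0$, we have $L\subset N_w+F_{i-1}$. So $N_w$ contains a vector of $F_i\setminus F_{i-1}$, and $\be_{w,i}\ge1$. As $\be\ne\mm$, we have $t\ne b$. Therefore $\be\in\cW_i$, and it is determined by $t$. The number $\la_i+t$ is none of the $\la_p$, so $h(N)\ge t$ means that $L\subset N_w+F_j$. The type with respect to $G$ is given by the proof of Lemma~\ref{lm:raise}.

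Thus all proper non-zero subrepresentations of weight zero of the semistable representation $\hat M$ have the same dimension vector and vanish at $\ell$. The sum of two of them has weight zero, and it is proper because it vanishes at $\ell$. So they coincide.
\end{proof}

Let $\be\in\cW_i$ and $t=t_\be$. Let $U_\be\subset Z_i$ be the set of points that are $\theta_s$-stable for all $s<t$. It is open, being the $\theta_s$-stable locus for $s$ slightly less than $t$. Let $Y_\be$ be the variety of points of $U_\be$ together with a subrepresentation of $(M,G)$, on the leg quiver of $G$, having the dimension vector of $\be^{[i]}$. It is a smooth base change of the stack of pairs used in \eqref{eq:shuffle}. So it is smooth, and the map $\pi_\be:Y_\be\to U_\be$ is proper.

\begin{lemma}\label{lm:wall}
The map $\pi_\be$ is injective, with image $\{z:\tau(z)=t\}$. The assignment $(z,N)\mapsto(N,M/N)$ makes $Y_\be$ an affine bundle over
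\begin{equation}\label{eq:base}
\cN(\be^{[i]})\times\cN(\mm-\be,\la_i+t).
\end{equation}
\end{lemma}
\begin{proof}
Points of $U_\be$ are $\theta_t$-semistable. A point of $Y_\be$ over $z$, extended by zero at $\ell$, is a proper non-zero subrepresentation of $\hat M$ of weight zero. So the first claim follows from Lemma~\ref{lm:unique}. Uniqueness also implies that $N$ and $\hat M/N$ are stable. The image of $L$ in $M/N$ is a line contained in the image of $F_j$. Hence $F$ and $G$ induce the same weighted flags on $M/N$, and we get a morphism from $Y_\be$ to \eqref{eq:base}.

Conversely, let $(N,M'')$ be a point of \eqref{eq:base}. We regard both as representations of $\hat\Ga$, with flags $G'$ and $G''$, where $N_\ell=0$ and $G''_j=G''_{j+1}$. They are stable of weight zero and not isomorphic, so $\Hom(M'',N)=0$. Therefore the spaces $\Ext^1(M'',N)$ form a vector bundle over \eqref{eq:base}. In an extension
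$$0\to N\to\hat M\to M''\to0$$
the maps along the legs are injective, and $G_{j+1}/G_j=G'_{j+1}/G'_j$ is a line. The arrow $\ell\to G_{j+1}$ thus defines a linear map
$$\rho:\Ext^1(M'',N)\to\Hom(M''_\ell,G'_{j+1}/G'_j).$$
It is surjective, as we see by changing only this arrow in the split extension. The condition $\rho(\hat M)\ne0$ says that $L$ is a complement to $G_j$ in $G_{j+1}$.

Assume that $\rho(\hat M)\ne0$ and choose $H$ as in Lemma~\ref{lm:raise}. This gives a triple $z=(M,F,L)$. The representation $\hat M$ is a non-split extension of two stable representations of weight zero. So $\theta_t(K)<0$ for all proper non-zero $K\ne N$. We have $L\not\subset N_w$ and $L\subset N_w+F_j$. Hence $h(N)>t$, and $\theta_s(N)<\theta_t(N)=0$ for $s<t$. By monotonicity, $z$ is $\theta_s$-stable for all $0\le s<t$, so $(z,N)\in Y_\be$.

We conclude that $Y_\be$ is obtained from \eqref{eq:base} in two steps. We first take the complement of the hyperplane bundle $\bP(\ker\rho)$ in $\bP(\Ext^1(M'',N))$, and then choose $H$. Each step is a torsor under a vector bundle.
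\end{proof}

\begin{proof}[Proof of Theorem \ref{th:insert}]
Order $\cW_i$ by increasing $t_\be$. By Lemma~\ref{lm:unique}, the sets $U_\be$, followed by the $\theta_b$-stable locus, form a decreasing chain of open subsets that starts with $Z_i$. By Lemma~\ref{lm:wall}, the successive differences are the images of the maps $\pi_\be$.

Let $g\in\cB(\be^{[i]})$ and $g'\in\cB(\mm-\be,\la_i+t_\be)$. These polynomials are invariant, so $g(N)g'(M/N)$ is the pull-back of the product of their classes to $Y_\be$. By Lemmas~\ref{lm:prod} and~\ref{lm:wall}, these pull-backs form a basis of $Y_\be$. By smooth base change and the projection formula for $c_1(\cL)$, their push-forwards to $U_\be$ are the classes of $g*g'$. By Corollary~\ref{cor:open}, the family $\cB(\mm^{[i]})$ gives a basis of the $\theta_b$-stable locus. So Lemma~\ref{lm:strata} shows that the family in parentheses in \eqref{eq:insert} restricts to a basis of $Z_i$.

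Finally, let $X_i\subset\cN(\mm,c)$ be the locus where $L\subset F_i$. It is the zero locus of a transversal section of $\cL^*\otimes\cF_k/\cF_i$, so its class is $\epsilon_i$. We have $Z_i=X_i\setminus X_{i-1}$. It remains to apply Lemma~\ref{lm:strata} to the complements of the $X_i$.
\end{proof}

\section{Tautological bases}

\subsection{Narrow trees}\label{sec:narrow}
A vertex of a datum is called \emph{thin} if it has dimension one, \emph{thick} otherwise, and \emph{flagged} if it has at least two weights. A datum is \emph{narrow} if its graph is a forest, every vertex of dimension $\ge3$ has at most two thick neighbours, and every flagged vertex of dimension $\ge3$ has at most one. After a perturbation of the weight, a narrow tree over $(Q,\bd)$ is a narrow datum without flagged vertices.

We define the family $\cB$ of a narrow datum on $\Ga$ by the first of the following rules that applies.

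\smallskip
(R1) If $\Ga$ is a single thin vertex, then $\cB=\{1\}$. If $\Ga$ is a single thick vertex or is disconnected, then $\cB=\varnothing$.

\smallskip
(R2) Assume that a thin vertex $v$ is not a leaf. Write $\Ga$ as a union of two smaller trees that meet only in $v$. In each of them, change the weight of $v$ so that \eqref{eq:general} holds. Then $\cB$ consists of the products of the elements of their families.

\smallskip
(R3) Assume that a thin leaf $\ell$ is adjacent to a vertex $w$ with at most one thick neighbour. Passing to the dual if necessary, assume that the arrow is $\ell\to w$. If $\ell$ has negative weight, then $\cB=\varnothing$. Otherwise $\cB=\cB(\mm,-\infty)$, computed recursively by \eqref{eq:insert}.

\smallskip
If none of these rules applies, then all thin vertices are leaves and the thick vertices span a non-empty tree. Choose a thick vertex $v$ with at most one thick neighbour. It has no thin neighbours, as (R3) does not apply. So it is a leaf of $\Ga$, with a thick neighbour $w$. Passing to the dual if necessary, assume that the arrow is $v\to w$.

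\smallskip
(R4) If $v$ has a negative weight, or if $\dim v>\dim w$, or if $v$ and $w$ are the only vertices, then $\cB=\varnothing$.

\smallskip
In the remaining case $w$ is not a flagged vertex of dimension $\ge3$. Otherwise $v$ would be its only thick neighbour, it would have no thin neighbours by (R3), and (R4) would apply.

\smallskip
(R5) If $w$ is flagged, and hence of dimension two, regard its leg as a new thin leaf. Now $w$ has a single weight $\nu$. Remove $v$, and give $w$ the weights $\la_{v,k}+\nu$ with multiplicities $\mm_{v,k}$, and the weight $\nu$ with multiplicity $\dim w-\dim v$. Then $\cB$ is the family of the new datum, whose flag at $w$ is read as $\cF_{v,1}\subset\dots\subset\cU_v\subset\cU_w$.

\begin{theorem}\label{th:narrow}
These rules define a tautological basis $\cB$ of every narrow datum.
\end{theorem}
\begin{proof}
We use induction on the sum of the dimensions at the vertices. First we check that all data produced by the rules are narrow and have a smaller sum. For (R2) this is clear. In (R3) only $w$ can become flagged, no dimension increases, and $w$ has at most one thick neighbour. The leaf $\ell$ is absent from $\mm^{[i]}$ and $\be^{[i]}$, and the terms $\cB(\mm-\be,\,\cdot\,)$ are expanded by \eqref{eq:insert} at the same vertex $w$, with smaller multiplicities. In (R5) the vertex $w$ may become flagged, but it loses a thick neighbour. The sum decreases by at least $\dim v-1\ge1$.

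The condition on the relations between the weights is preserved. For (R3) we have seen this. In (R2) the weights away from the thin vertex $v$ are linearly independent. In (R5) the relations between the new weights embed into the relations between the old ones, and \eqref{eq:general} goes to \eqref{eq:general}.

Now we check the rules. In (R1), a flagged vector space of dimension $\ge2$ and a representation with disconnected support are decomposable, hence not stable.

In (R2), a subrepresentation is a pair of subrepresentations of the two parts that agree at $v$, and their weights add up. So a representation is stable if both parts are. Conversely, a subrepresentation of one part extends to a subrepresentation of the same weight, by zero or by the whole other part. As $v$ is thin, the moduli space is the product of the two moduli spaces, and we apply Lemma~\ref{lm:prod}.

Rule (R3) is Theorem~\ref{th:insert}.

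In (R4) and (R5), let $M$ be stable. Replacing $M_v$ by the last proper member of its flag gives a subrepresentation. Its weight is negative, so all weights of $v$ are positive. Then $M_v\to M_w$ is injective, since a non-zero kernel would have positive weight. If $v$ and $w$ are the only vertices, then $M$ is a pair of flags in a space of dimension $\ge2$, and it is decomposable. This proves (R4). In (R5), regarding a leg as a leaf does not change the leg quiver. If a subrepresentation $N$ is fixed away from $v$, its weight is largest exactly for $N_v=M_v\cap N_w$. This largest value is its weight for the new datum. So the two data have the same moduli space, with the indicated identification of tautological bundles.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem~\ref{th:trees} to the set of narrow trees, with the bases of Theorem~\ref{th:narrow}.
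\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We may assume that $|\bd|>1$. We show that all stable trees are narrow.

(1) Let $M$ be a stable representation of a tree. The subrepresentation generated by the spaces at the vertices of positive weight is non-zero and has weight $\ge0$. So it is equal to $M$. These spaces have total dimension $\le2$, and a tree has at most one path from one vertex to another. Hence $M$ has dimension $\le2$ at every vertex.

(2) A vertex of dimension $\ge3$ of a tree lies over a vertex $i$ with $\bd_i\ge3$. The arrows joining it to its thick neighbours give distinct ends of arrows of $Q'$ at $i$. So there are at most two of them.

(3) The thick vertices of a tree lie over $Q'$. If the tree is not narrow, their total dimension is at least $3+2+2+2=9$.
\end{proof}

\begin{remark}
Some other trees can be made narrow. Assume that every vertex of $Q$ is a source or a sink, and that the sources have total dimension three. A stable tree that is not narrow is then a star with a three-dimensional source at the centre, and its arrows are surjective. By the dual of (R5), a leaf of dimension three can be removed, and a leaf of dimension two can be replaced by its kernel, which is a thin leaf. So Theorems~\ref{th:trees} and~\ref{th:narrow} give a tautological basis in this case too. This covers the moduli spaces of generalized Kronecker quivers with coprime dimension vectors $(3,n)$.
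\end{remark}

\subsection{Examples}

\begin{example}\label{ex:hilb}
For a non-commutative Hilbert scheme, the argument for Corollary~\ref{cor}(1) shows that the stable trees are thin and are exactly the subtrees of the tree of paths. For each of them $\cB(\Ga)=\{1\}$, and $\iota_\Ga(1)$ is the class of the closure of the corresponding stratum.

Take two loops $a,b$, one framing arrow $f$ and $\bd=3$, with $c_a=2$, $c_b=3$ and $x_\infty=0$. For the tree $(f,af,baf)$, formula \eqref{eq:iota} gives
$$\sum_{\sigma\in\Sigma_3}\sigma\left(\frac{x_2x_3(x_3-x_1)^2(x_3-x_2)}{(x_2-x_1)(x_3-x_1)(x_3-x_2)}\right)=x_1^2+x_2^2+x_3^2=c_1^2-2c_2.$$
This agrees with the class of the shortlex cell of this tree, which is found in \cite{FM} by computing an intersection multiplicity.
\end{example}

\begin{example}
Consider five lines $L_1,\dots,L_5$ in a plane $V$. The lines have weights close to $1$, and $V$ has weight close to $-5/2$. Inserting $L_1$ gives a flag with weights close to $(-3/2,-5/2)$. We insert $L_2$ and put $D_{pq}=c_1(V)-c_1(L_p)-c_1(L_q)$.

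For $i=1$ we have $\epsilon_1=D_{12}$, and no wall contributes. For $i=2$ there are three walls that contribute. Here $N$ is a line containing two of the lines $L_3,L_4,L_5$, the number $t_\be$ is close to $1/2$, and the shuffle products are $D_{34}$, $D_{35}$, $D_{45}$. Both spaces $\cN(\mm^{[i]})$ are projective lines. So the degrees of the basis elements are counted by
$$q(1+q)+3q+(1+q)=1+5q+q^2,$$
as they should be for the del Pezzo surface of degree five.
\end{example}

\begin{example}\label{ex:no}
Let $Q$ be the Kronecker quiver with two arrows $1\to2$, and let $\bd=(2,3)$, $\Theta=(3,-2)$ and $\f=(1,0)$. There is a unique $\Theta$-stable representation $M$ of dimension $\bd$, given by the multiplication of binary linear forms by the two variables. The smooth model is $\bP(M_1)=\bP^1$. With the usual normalization $\cU_\infty=\mathcal O$, we have $\cU_i=M_i\otimes\mathcal O(1)$. The only monomials of degree one in the Chern classes are $2h$ and $3h$, where $h$ is the class of a point. Hence this smooth model has no $\bZ$-basis of the kind constructed in \cite{FM}. It is covered by Corollary~\ref{cor}(2).
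\end{example}

\end{document}
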